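# A short proof of the fixation theorem for competing selective sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Etheridge and Cuthbertson considered a Moran population in which a beneficial mutation arises during the sweep of a weaker one at a linked locus. They showed that the probability that both mutations fix is given, up to an error $N^{-\delta}$, by the solution of a system of about $\log N$ differential equations. We give a short proof that uses only Dynkin's formula and three explicit test functions. The proof also gives the fixation probability in closed form, again with a polynomial error.

## 1. The theorem

### The model

Fix $0<\zeta<\gamma<1$ and $\sigma>0$ with $\sigma(1+\gamma)\le 1$. The population has size $n=2N$, and the recombination rate is $\rho=O(1/N)$. Put
$$a=\sigma\gamma,\qquad b=\sigma,\qquad g=b-a,\qquad R=n\rho .$$
Thus $0<a<b<1$ and $R$ is bounded. We do not assume that $R$ converges.

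We call the types $00,01,10,11$ simply $0,1,2,3$. Type 1 carries the older mutation, type 2 the newer one, and type 3 both. Their fitnesses are $(s_0,s_1,s_2,s_3)=(0,a,b,a+b)$. Let $n_i$ be the number of individuals of type $i$, and put $x_i=n_i/n$ and $\bar s=\sum_i s_ix_i$. There are two kinds of transition.

* *Resampling.* An individual of type $j$ is replaced by one of type $i$ at total rate $\frac n2x_ix_j(1+s_i-s_j)$.
* *Recombination.* At each of its two loci, each individual copies the allele of a uniformly chosen individual at rate $\rho/2$.

Let $j,j'$ be the two types other than $i$ and $3-i$. Then $n_i$ increases and decreases by one at the rates
$$
\begin{aligned}
r_i^+&=\tfrac{n_i}2(1-x_i+s_i-\bar s)+\tfrac R2x_i(x_j+x_{j'})+Rx_jx_{j'},\\
r_i^-&=\tfrac{n_i}2(1-x_i-s_i+\bar s)+\tfrac R2x_i(x_j+x_{j'})+Rx_ix_{3-i}.
\end{aligned}\tag{1}
$$
These are the rates (2.1) of [1]. Initially $n_2=1$, $n_3=0$ and $x_1\asymp n^{-\zeta}$. Let $T$ be the first time at which only one type is present, and let $P_i$ be the probability that this type is $i$.

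### The forward equation

The answer in [1] is expressed through an auxiliary birth and death chain. Put
$$\ell=\lceil\log n\rceil,\qquad \varepsilon=n^{-(\gamma-\zeta)/180}.$$
Let $y(t)$ solve $y'=gy(1-y)$ with $y(0)=\varepsilon$ until the time $t_{\rm mid}$ at which it reaches $1-\varepsilon$. Set $y(t)=1$ for $t\ge t_{\rm mid}$. Put
$$t_{\rm late}=\frac{1.02}{a}\log n,\qquad t_*=t_{\rm mid}+t_{\rm late}=O(\log n).$$

The chain $K$ starts at $0$ and is absorbed at $\ell$. For $t<t_{\rm mid}$, it jumps from $k<\ell$ to $k\pm1$ at the rates
$$
\begin{aligned}
\beta^+&=\tfrac k2\left[(1+a+b)(1-\tfrac kn)-(a+gy-\rho)\right]+Ry(1-y),\\
\beta^-&=\tfrac k2\left[(1-a-b+2\rho)(1-\tfrac kn)+(a+gy-\rho)\right],
\end{aligned}\tag{2}
$$
where $y=y(t)$. For $t\ge t_{\rm mid}$ the rates are
$$\beta^\pm=\tfrac k2(1\pm a+\rho)(1-\tfrac kn).\tag{3}$$
Let $p(t)=\mathbb P(K_t=\ell)$. In the notation of [1], $\varepsilon=c_1$, $K=2NY_{11}$, and $p$ is the component $p^{(11)}_{\delta_{11}}$ of the solution of the forward equation (3.3). Section 6 records three misprints in the definitions in [1].

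### Statement

Throughout, $n$ is large. The letter $c$ denotes positive constants that depend only on $\sigma,\gamma,\zeta$. Constants $C$, and those in $O(\cdot)$, may also depend on the constants in $\rho=O(1/N)$ and $x_1(0)\asymp n^{-\zeta}$. Define
$$\kappa=\frac{\gamma-\zeta}{1+\gamma},\qquad 
\Lambda=\frac{2R\gamma}{(1-\gamma)^2}\,\log\frac{1+\sigma\gamma}{\gamma(1+\sigma)} .$$

**Theorem.** *There is $\delta=\delta(\sigma,\gamma,\zeta)>0$ such that, for all large $N$ and all $t\ge t_*$,*
$$\Big|P_3-\frac{2\sigma}{1+\sigma}\,p(t)\Big|\le N^{-\delta}.\tag{4}$$
*More precisely:*

(i) $P_2+P_3=\dfrac{2\sigma}{1+\sigma}+O(n^{-c})$;

(ii) $P_3=(1-e^{-\Lambda})(P_2+P_3)+O(n^{-\kappa}\log n)$;

(iii) $p(t)=1-e^{-\Lambda}+O(n^{-c})$, *uniformly in* $t\ge t_*$.

Statements (i)–(iii) imply (4) at once. The time $T_\infty$ of [1] is at least $t_*$, so (4) contains the main theorem of [1], its Theorem 2.3. Statements (i) and (ii) also give
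$$P_3=\frac{2\sigma}{1+\sigma}\left[1-\Big(\frac{\gamma(1+\sigma)}{1+\sigma\gamma}\Big)^{4N\rho\gamma/(1-\gamma)^2}\right]+O(N^{-c}).\tag{5}$$

### Previous work and what is new

The estimate (4) is due to Yu, Etheridge and Cuthbertson [1]; the journal version is [2]. I know of no other proof. The argument in [1] follows the population through four phases, approximating it by branching processes and logistic curves. It rests on an eight-part proposition and seven lemmas. Such phase decompositions remain the usual way to study sweeps; see [8] for a recent example.

Bossert and Pfaffelhuber [3] treated the corresponding Wright–Fisher diffusion, using the ancestral selection recombination graph and branching approximations. They proved an explicit limit as selection becomes strong, stated without an error rate. For additive fitness their formula contains the factor $1-\gamma^{2R\gamma/(1-\gamma)^2}$, where $R$ is their scaled recombination rate. This is the limit of the bracket in (5) as $\sigma\to0$. As they note, it agrees with a semi-deterministic approximation of Hartfield and Otto [4]. Their theorem does not cover the Moran model with fixed $\sigma$.

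**What is new here is the proof**, together with formula (5) for the Moran model and the explicit exponent in (ii).

The main step is to write down an exactly harmonic function $F$ for the limiting dynamics of $(x_2,n_3)$ and to apply Dynkin's formula to it in the finite population. Since $F$ depends on the current frequency and not on time, we never have to show that a trajectory is close to a logistic curve. We need no couplings, time changes, maximal inequalities or duality, and we do not condition on the establishment of any type.

The choice of $F$ owes much to earlier work. The limiting dynamics are those identified in [1]. The method of computing survival probabilities in a changing background goes back to Kendall [5] and Barton [6]; see also [7]. The function $u$ in Section 4 is the Moran analogue of the survival probability in the heuristic discussion in [3]. None of these results is assumed below.

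Our one tool is Dynkin's formula for a finite Markov chain $X$ with generator $L$. For a real number $\lambda$ and a bounded stopping time $\tau$,
$$\mathbb E\big[e^{\lambda\tau}f(X_\tau)\big]=f(X_0)+\mathbb E\int_0^\tau e^{\lambda t}(Lf+\lambda f)(X_t)\,dt .$$

## 2. Rough estimates

The first test function is a regularised version of the odds against a favoured class of individuals.

**Lemma 1.** *Let $\theta\in\{a,g\}$, $m=2/\theta$ and $W(z)=(n-z)/(z+m)$.*

(a) *If $0\le z\le n$ and $\alpha,\beta\ge0$ satisfy*
$$\alpha+\beta\le 2z(1-z/n),\qquad \alpha-\beta\ge\theta z(1-z/n),\tag{6}$$
*then*
$$\alpha[W(z+1)-W(z)]+\beta[W(z-1)-W(z)]\le-\theta\Big(\frac z{z+m}\Big)^2W(z).$$

(b) *Let $Z\in\{0,\dots,n\}$ be a function of a finite Markov chain, with jumps $\pm1$, and let $h\le n$. Suppose that its up and down rates $\alpha,\beta$ satisfy (6) whenever $0<Z<h$. Let $\tau$ be the first time at which $Z\notin(0,h)$. Then, from any initial state,*
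$$\mathbb E[W(Z_t);\,\tau>t]\le ne^{-ct}.$$

*Proof.* Put $M=z+m$, so that $W(z)=(n+m)/M-1$. The left side in (a) equals
$$(n+m)\frac{\alpha+\beta-(\alpha-\beta)M}{M(M^2-1)} .$$
By (6), the numerator of the fraction is at most $z(1-z/n)(2-\theta M)=-\theta z^2(n-z)/n$. This proves (a).

In (b) it follows that $LW\le-cW$ before $\tau$, with $c=\theta/(1+m)^2$. Hence $\mathbb E[e^{c(t\wedge\tau)}W(Z_{t\wedge\tau})]\le W(Z_0)\le n$. ∎

From now on $L$ is the generator of the Moran model. Let $B=n_2+n_3$ count the carriers of the newer mutation. Recombination moves $B$ up and down at the same rate $\frac\rho2B(1-B/n)$. Adding the resampling rates between $\{2,3\}$ and $\{0,1\}$, we find that the up and down rates of $B$ satisfy
$$
\alpha+\beta=(1+\rho)B(1-B/n),\qquad
\alpha-\beta=bB(1-B/n)+a(n_3x_0-n_2x_1).\tag{7}
$$
Since $n_2x_1\le B(1-B/n)$, condition (6) holds for $B$ with $\theta=g$.

Define $t_1=\frac{1+\zeta}{a+b}\log n$, so that
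$$n^{-1}e^{bt_1}=n^{\zeta}e^{-at_1}=n^{-\kappa}.$$
The hypothesis $\zeta<\gamma$ says exactly that $\kappa>0$. The next lemma shows that types 2 and 3 are rare before $t_1$, and that type 0 is rare afterwards.

**Lemma 2.**

(a) *$T<\infty$ almost surely, and there is a deterministic $t_2\ge t_1$ with $t_2=O(\log n)$ and $\mathbb P(T>t_2)\le 1/n$.*

(b) *For all $t\ge0$,*
$$\mathbb Ex_1(t)\le Cn^{-\zeta}e^{at},\qquad \mathbb Ex_2(t)+\mathbb P(n_3(t)>0)\le Cn^{-1}e^{bt}.$$

(c) *For $t_1\le t\le t_2$, we have $\mathbb Ex_0(t)\le Cn^{-\kappa}$.*

*Proof.* (a) We have $W(z)\ge1/(2n)$ for $0\le z\le n-1$. By Lemma 1(b) with $h=n$, the probability that $B$ has not been absorbed in $\{0,n\}$ by time $t$ is at most $2n^2e^{-ct}$. After that absorption at most two types remain, with fitness difference $a$. By (1), the number of the fitter type then has rates (3), which satisfy (6) with $\theta=a$. Using Lemma 1(b) again, with the strong Markov property, gives $\mathbb P(T>2t)\le4n^2e^{-ct}$.

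(b) By (1),
$$Lx_i=x_i(s_i-\bar s)+\rho(x_jx_{j'}-x_ix_{3-i})\le s_ix_i+\rho.\tag{8}$$
Hence $\mathbb Ex_i(t)\le(x_i(0)+\rho/s_i)e^{s_it}$ for $i=1,2$. Also $n_3$ leaves $0$ at rate $Rx_1x_2$, so $\mathbb P(n_3(t)>0)\le R\int_0^t\mathbb Ex_2(s)\,ds$.

(c) Let $Z=n-n_0$. Take $W=W(Z)$ with $\theta=a$, and put $M=Z+m$. By (1), the rates $\alpha=r_0^-$ and $\beta=r_0^+-Rx_1x_2$ satisfy
$$\alpha+\beta=(1+\rho)n_0(1-x_0),\qquad \alpha-\beta\ge n_0\bar s\ge an_0(1-x_0),$$
so (6) holds. The remaining downward rate of $Z$ is $Rx_1x_2\le R(Z/n)^2$. Its contribution to $LW$ is $Rx_1x_2(n+m)/(M(M-1))\le C/n$. Since $a(Z/M)^2\ge a(1-2m/M)=a-4/M$, Lemma 1(a) gives
$$LW\le-(a-4/M)W+C/n .$$

Let $\tau$ be the first time at which $W\ge e^{at_1}$. Before $\tau$ we have $1/M=(1+W)/(n+m)\le2n^{-\kappa}$, because $e^{at_1}\le n^{1-\kappa}$. With $a'=a-8n^{-\kappa}$, Dynkin's formula gives
$$\mathbb E\big[e^{a'(t_1\wedge\tau)}W(Z_{t_1\wedge\tau})\big]\le W(Z_0)+Ce^{at_1}/n\le Cn^\zeta .$$
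The variable in this expectation is at least $\frac12e^{a't_1}x_0(t_1)$. If $\tau\le t_1$, this follows from the definition of $\tau$. Otherwise it follows from $W\ge x_0/2$. Therefore
$$\mathbb Ex_0(t_1)\le Cn^\zeta e^{-a't_1}\le Cn^{-\kappa}.$$
Finally, (8) gives $\mathbb Ex_0(t)\le\mathbb Ex_0(t_1)+\rho t_2$ for $t_1\le t\le t_2$. ∎

## 3. Proof of (i)

The second test function is the gambler's ruin function $G=q^B$, where $q=(1-b)/(1+b)$. With $\alpha,\beta$ as in (7),
$$LG=\frac{1-q}{1+b}\,q^{B-1}\big[b(\alpha+\beta)-(\alpha-\beta)\big].$$
We bound this in two ways.

By (7), the bracket equals $b\rho B(1-B/n)+a(n_2x_1-n_3x_0)$. Since $Bq^B$ is bounded, $|LG|\le C(\rho+x_1+\mathbf 1_{\{n_3>0\}})$. Lemma 2(b) then gives
$$\mathbb E|LG(t)|\le Cn^{-\zeta}e^{bt}.$$

The bracket is also $O(B(n-B)/n)$. Take $W$ with $\theta=g$. Since $B(B+m)q^B$ is bounded, $|LG|\le Cn^{-1}W(B)\mathbf 1_{\{0<B<n\}}$. Lemma 1(b) then gives
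$$\mathbb E|LG(t)|\le Ce^{-ct}.$$

Use the first bound up to time $\frac\zeta{2b}\log n$ and the second afterwards. This yields $\int_0^\infty\mathbb E|LG(t)|\,dt=O(n^{-c})$. Since $B(0)=1$, letting $t\to\infty$ in Dynkin's formula gives
$$P_0+P_1+q^n(P_2+P_3)=q+O(n^{-c}).$$
As $1-q=2\sigma/(1+\sigma)$, this proves (i). ∎

## 4. The harmonic function

Suppose that type 0 is absent, type 2 has frequency $y$, and there are $k\ll n$ individuals of type 3. Their advantage over the population mean is about
$$\phi(y)=ay+b(1-y)=b-gy .$$
This suggests the following operator on functions of $(y,k)\in[0,1]\times\{0,1,\dots\}$:
$$
\mathcal AF=gy(1-y)\,\partial_yF+\lambda^+\nabla^+F+\lambda^-\nabla^-F,
$$
where $\nabla^\pm F=F(y,k\pm1)-F(y,k)$ and
$$\lambda^+=\tfrac k2(1+\phi(y))+Ry(1-y),\qquad \lambda^-=\tfrac k2(1-\phi(y)).$$

The third test function is
$$
F(y,k)=(1-u(y))^k\exp\Big(-\frac Rg\int_y^1u(z)\,dz\Big),
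$$
where
$$u=\frac2{1+v},\qquad v(y)=\frac ya+\frac{1-y}b .$$
Informally, $u(y)$ is the survival probability of one double mutant. The two factors of $F$ are then the probabilities that all present and all future double mutants fail. The proof uses only the following lemma.

**Lemma 3.** *We have $\mathcal AF=0$, $F(1,0)=1$ and $F(0,0)=e^{-\Lambda}$. Moreover,*
$$|F|+|\partial_yF|+|\partial_y^2F|\le Ce^{-ck}.\tag{9}$$

*Proof.* The function $u$ is smooth, does not depend on $n$, and takes values in $[\frac{2a}{1+a},\frac{2b}{1+b}]\subset(0,1)$. This gives (9). Clearly $F(1,0)=1$. Since $v'=g/(ab)$,
$$\frac Rg\int_0^1u(z)\,dz=\frac{2Rab}{g^2}\log\frac{1+1/a}{1+1/b}=\Lambda .$$
Next,
$$\frac{\partial_yF}F=\frac{Ru}g-\frac{ku'}{1-u},\qquad \frac{\nabla^+F}F=-u,\qquad \frac{\nabla^-F}F=\frac u{1-u}.$$
The two terms of $\mathcal AF/F$ that contain $R$ cancel. Using $u'=-u^2v'/2$ and $u=u^2(1+v)/2$, we are left with
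$$
\frac{\mathcal AF}F=\frac k{1-u}\Big[-gy(1-y)u'-\phi u+\frac{1+\phi}2u^2\Big]
=\frac{ku^2}{2(1-u)}\big[gy(1-y)v'-\phi v+1\big].
$$
This vanishes, because
$$\phi v=y^2+(1-y)^2+\Big(\frac ab+\frac ba\Big)y(1-y)=1+\frac{g^2}{ab}\,y(1-y).\qquad∎$$

## 5. Proofs of (ii) and (iii)

### Proof of (ii)

We apply $L$ to $F(y,k)$, with $y=x_2$ and $k=n_3$. Each transition changes $(y,k)$ by $(\xi/n,\eta)$ for some $\xi,\eta\in\{-1,0,1\}$. By Taylor's theorem and (9), it changes $F$ by
$$\frac\xi n\,\partial_yF(y,k)+\big[F(y,k+\eta)-F(y,k)\big]+O\Big(\frac1{n^2}+\frac{|\eta|e^{-ck}}n\Big).$$
The total transition rate is $O(n)$, and the rate of transitions with $\eta\ne0$ is $O(1+k)$. Hence
$$LF=(Lx_2)\,\partial_yF+r_3^+\nabla^+F+r_3^-\nabla^-F+O(1/n).$$

Substitute $x_1=1-y-x_0-k/n$ and $\bar s=a+gy-ax_0+bk/n$ into (1) and (8). This gives
$$
Lx_2=gy(1-y)+O\Big(x_0y+\frac{1+k}n\Big),\qquad
r_3^\pm=\lambda^\pm+O\Big(x_0(y+k)+\frac{k^2}n\Big).
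$$
The main terms add up to $\mathcal AF=0$, and (9) absorbs the powers of $k$. Therefore, in every state,
$$|LF|\le C\Big(\frac1n+x_0\big(x_2+\mathbf 1_{\{n_3>0\}}\big)\Big).$$

The expectation of the right side is $O(n^{-\kappa})$ throughout $[0,t_2]$: use Lemma 2(b) before $t_1$ and Lemma 2(c) after $t_1$. The initial value of $F$ is $F(1/n,0)=e^{-\Lambda}+O(1/n)$. Dynkin's formula gives
$$\mathbb EF\big(x_2(t_2),n_3(t_2)\big)=e^{-\Lambda}+O(n^{-\kappa}\log n).$$

By Lemma 2(a), some type has fixed by time $t_2$, except on an event of probability at most $1/n$. At fixation, $F$ equals

* $F(0,0)=e^{-\Lambda}$ if type 0 or type 1 has fixed;
* $F(1,0)=1$ if type 2 has fixed;
* $F(0,n)=O(e^{-cn})$ if type 3 has fixed.

Thus
$$e^{-\Lambda}(P_0+P_1)+P_2=e^{-\Lambda}+O(n^{-\kappa}\log n).$$
Since the $P_i$ sum to one, $P_2=e^{-\Lambda}(P_2+P_3)+O(n^{-\kappa}\log n)$. This is (ii). ∎

### Proof of (iii)

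We use the same function for the chain $K$. Put $f(t)=\mathbb EF(y(t),K_t)$. For all $t\ne t_{\rm mid}$ we have $y'=gy(1-y)$, so the forward equation gives
$$f'(t)=\mathbb E\big[gy(1-y)\partial_yF+\beta^+\nabla^+F+\beta^-\nabla^-F\big].$$

For $k<\ell$, both (2) and (3) have the form $\beta^\pm=\lambda^\pm+O(k^2/n)$; for (3), recall that $y=1$ and $\phi(1)=a$. By Lemma 3, the expression in brackets is then $O(1/n)$. For $k=\ell$ the rates vanish, and the expression is $O(e^{-c\ell})$ by (9). Hence $f'(t)=O(n^{-c})$.

By (9), $f(0)=e^{-\Lambda}+O(\varepsilon)$, and the jump of $f$ at $t_{\rm mid}$ is $O(\varepsilon)$. Since $t_*=O(\log n)$,
$$f(t_*)=e^{-\Lambda}+O(n^{-c}).\tag{10}$$

After $t_{\rm mid}$, both $0$ and $\ell$ are absorbing, and the rates (3) satisfy (6) with $\theta=a$. Also $W(k)\ge n/(2\ell)$ for $0\le k<\ell$. So Lemma 1(b) with $h=\ell$ gives
$$\mathbb P(0<K_{t_*}<\ell)\le2\ell e^{-ct_{\rm late}}=O(n^{-c}).\tag{11}$$

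Since $F(1,0)=1$ and $F(1,\ell)=O(n^{-c})$, estimates (10) and (11) give $\mathbb P(K_{t_*}=0)=e^{-\Lambda}+O(n^{-c})$. For every $t\ge t_*$,
$$\mathbb P(K_{t_*}=\ell)\le p(t)\le1-\mathbb P(K_{t_*}=0).$$
By (11), these two bounds differ by $O(n^{-c})$. This proves (iii) and completes the proof of the theorem. ∎

## 6. Three misprints in the original definitions

The proof above does not use this section. It explains how Section 1 matches the text of [1].

1. The verbal description of resampling in [1] gives twice the resampling rates displayed in its equation (2.1). The forward equation and the proof in [1] use (2.1), and so do we. For the doubled rates, rescaling time shows that (5) holds with $\rho/2$ in place of $\rho$.

2. The last line of the forward equation (3.3) in [1] contains a loss term with rate $\beta^-(\delta_{11},t)$. That rate must be read as zero, since the chain is defined there to be absorbed at $\delta_{11}$, and identity (3.4) there requires it.

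3. In [1], $t_{\rm mid}$ is described and used as the time the logistic curve takes to go from $c_1=\varepsilon$ to $1-\varepsilon$. This time is $\frac2g\log\frac{1-\varepsilon}\varepsilon$, but the displayed formula omits the factor 2.

   The factor is necessary. Without it, $y$ would jump from $\frac12$ to $1$ at $t_{\rm mid}$. Since $F(\frac12,k)\le F(\frac12,0)F(1,k)$, the proof of (iii) would then give $e^{-\Lambda}\le F(\frac12,0)(1-p(t))+o(1)$. For fixed $R>0$ we have $F(\frac12,0)<1$, so (4) would contradict (5).

## References

[1] F. Yu, A. Etheridge and C. Cuthbertson, *Fixation probability for competing selective sweeps*, arXiv:0812.0104 (2008). Theorem and equation numbers quoted above refer to this version.

[2] C. Cuthbertson, A. Etheridge and F. Yu, *Fixation probability for competing selective sweeps*, Electron. J. Probab. 17 (2012), no. 31, 1–36.

[3] S. Bossert and P. Pfaffelhuber, *The fixation probability and time for a doubly beneficial mutant*, Stochastic Process. Appl. 128 (2018); arXiv:1610.06613.

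[4] M. Hartfield and S. P. Otto, *Recombination and hitchhiking of deleterious alleles*, Evolution 65 (2011), 2421–2434.

[5] D. G. Kendall, *On the generalized "birth-and-death" process*, Ann. Math. Statist. 19 (1948), 1–15.

[6] N. H. Barton, *Linkage and the limits to natural selection*, Genetics 140 (1995), 821–841.

[7] H. Uecker and J. Hermisson, *On the fixation process of a beneficial mutation in a variable environment*, Genetics 188 (2011), 915–930.

[8] F. Boenkost, F. Hermann, A. Tóbiás and A. Wakolbinger, *Logarithmic scaling of selective sweep curves: from tents to houses*, arXiv:2605.10617 (2026).
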